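# A corrector criterion and the sharp mixed regularity threshold for non-autonomous maximal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weighted $L^q(L^p)$ maximal regularity for complex parabolic systems $\partial_t-\operatorname{div}A(t,x)\nabla$ on $\mathbb R^d$. For coefficients that are Hölder continuous in $x$ and merely measurable in $t$, we give a necessary and sufficient condition in terms of a single corrector. For coefficients in $\mathrm{VMO}_x$, we give an explicit sufficient condition that removes both $\varepsilon$-losses from Bechtel's mixed regularity theorem. In the mixed Hölder scale, we determine exactly which concave moduli of continuity in time guarantee maximal regularity.

## 1. Introduction

### 1.1 Setting

Let $d,m\ge1$ and $n=dm$. We regard gradients of $\mathbb C^m$-valued functions as vectors in $\mathbb C^n$. Let $A:\mathbb R\times\mathbb R^d\to\mathbb C^{n\times n}$ be measurable and elliptic:
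$$|A|\le\Lambda,\qquad \operatorname{Re}(A\xi\cdot\bar\xi)\ge\Lambda^{-1}|\xi|^2 .$$
We always assume $A\in\mathrm{VMO}_x$. This means that the average of $|A(t,x)-\operatorname{avg}_BA(t,\cdot)|$ over a parabolic cylinder $I\times B$ tends to zero with the radius, uniformly in the centre. For $0<T<\infty$, consider
$$\mathcal Hu:=\partial_tu-\operatorname{div}(A\nabla u)=f\quad\text{on }(0,T)\times\mathbb R^d,\qquad u(0)=0. \tag{P}$$

For $p,q\in(1,\infty)$ and Muckenhoupt weights $w\in A_q(\mathbb R)$, $\mu\in A_p(\mathbb R^d)$, put
$$X=L^q\big(\mathbb R,w;L^p(\mathbb R^d,\mu)\big).$$
Let $X_T$ be the corresponding space over $(0,T)$. We extend its elements by zero to $t<0$ and take derivatives on $(-\infty,T)\times\mathbb R^d$. This encodes the initial condition.

For $f\in X_T$, problem (P) has a unique solution with $u,\nabla u\in X_T$ (see Section 2). We say that $A$ has **maximal regularity on $X$** if $\|\partial_tu\|_{X_T}\le C\|f\|_{X_T}$ for all $f\in X_T$.

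Throughout, $0\le\alpha<1$ and $2\beta+\alpha=1$. We write $\delta_\tau g=g(t+\tau,x)-g(t,x)$ and $\delta_hg=g(t,x+h)-g(t,x)$.

### 1.2 Previous results

* Bechtel [B] proved maximal regularity for all $p,q,w$, with $\mu=1$ and $\alpha>0$. He assumes $A\in C_t^{\beta+\varepsilon}(H_x^{\alpha+\varepsilon,d/\alpha})$ if $p<d/\alpha$, and $A\in C_t^{\beta+\varepsilon}(C_x^{\alpha+\varepsilon})$ otherwise.
* Dier and Zacher [DZ] treated conditions of type $W_t^{\beta+\varepsilon,1/\beta}(W_x^{\alpha+\varepsilon,d/\alpha})$ for $p=q=2$. Fackler [F] treated scalar equations with $\mathrm{VMO}_x$ coefficients in $W_t^{1/2+\varepsilon,\max(2,q)}(L_x^\infty)$. Both results are unweighted.
* Endpoint results are known for $p=2$ and $\alpha=0$. Haak and Ouhabaz [HO] assume $\int_0^1\omega(\tau)\tau^{-3/2}d\tau<\infty$ for the time modulus $\omega$. Auscher and Egert [AE], and Achache and Ouhabaz [AO], use conditions of $H^{1/2}$ type with $q=2$.
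* Counterexamples in divergence form were found by Bechtel, Mooney and Veraar [BMV]. Niebel [N] recently showed that $C_t^{1/2}(L_x^\infty)$ does not suffice for $p=q=2$.

To my knowledge, no necessary and sufficient condition was known for a class containing Bechtel's coefficients, and no positive endpoint result was known in the mixed scale $\alpha>0$.

### 1.3 New results

The first result characterizes maximal regularity on a class that contains all coefficients of [B]. It assumes no regularity in time. Define the corrector $\chi=(\chi^1,\dots,\chi^n)$, with values in $\mathbb C^{m\times n}$, by
$$(\partial_t+\lambda)\chi^a=\operatorname{div}A(e_a+\nabla\chi^a)\quad\text{on }\mathbb R^{1+d}. \tag{1.1}$$
Let $\nabla\chi$ be the $n\times n$ matrix with columns $\nabla\chi^a$, and put $P=I+\nabla\chi$.

**Theorem 1 (characterization).** *Let $A\in L_t^\infty(C_x^\gamma)$ for some $\gamma\in(0,1)$. There is $\lambda_1$, depending only on $d,m,\Lambda,\gamma,p,q$, the Hölder norm and the weight characteristics, such that the following holds for each $\lambda\ge\lambda_1$.*

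*Equation (1.1) has a unique solution with $\chi,\nabla\chi$ bounded, and $|\nabla\chi|\le\frac12$. Solutions of (P) satisfy $\|\nabla(P^{-1}\nabla u)\|_{X_T}\le C\|f\|_{X_T}$. Moreover, the following are equivalent.*

1. *$A$ has maximal regularity on $X$.*
2. *$\partial_t\chi\in L^1_{\rm loc}((0,T)\times\mathbb R^d)$, and $b=(\partial_t\chi)P^{-1}$ satisfies*
$$\|b\nabla v\|_{X_T}\le C\|(\partial_t-\Delta)v\|_{X_T}\qquad\text{for all }v\in C_c^\infty((0,\infty)\times\mathbb R^d;\mathbb C^m).$$

For large exponents this becomes a pure testing condition, in the spirit of the $T(1)$ theorem.

**Corollary 1.** *In Theorem 1, let $p=q>d+2$ and $w=\mu=1$. Then maximal regularity holds if and only if*
$$\sup_W\ \rho\,\big(\operatorname{avg}_W|\partial_t\chi|^p\big)^{1/p}<\infty,$$
*where $W=(\rho^2/4,\rho^2)\times B(x,\rho)$ with $x\in\mathbb R^d$ and $0<\rho^2\le T$.*

The second result is explicit in $A$. Let $r\in(q,\infty]$, $s\in(p,\infty]$ and $\theta\in(1,2]$ satisfy
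$$\frac2r+\frac ds\le1,\qquad \frac1r+\frac1s<\frac1\theta,\qquad w=1\text{ if }r<\infty,\qquad \mu=1\text{ if }s<\infty. \tag{1.2}$$
For every admissible $r,s$ there is such a $\theta$. The choice $r=s=\infty$, $\theta=2$ is always allowed. With suprema over $|\tau|\le\rho^2$ and $|h|\le\rho$, put
$$\omega_t(\rho)=\sup\|\delta_\tau A\|_{L^r_tL^\infty_x},\quad \omega_x(\rho)=\sup\|\delta_hA\|_{L^\infty_tL^s_x},\quad \omega_{tx}(\rho)=\sup\|\delta_\tau\delta_hA\|_{L^r_tL^s_x}.$$

**Theorem 2 (explicit condition).** *Assume (1.2), and let*
$$\Omega(\rho)=\omega_{tx}(\rho)+\omega_t(\rho)\big(\omega_x(\rho)+\rho^{1-2/r}\big).$$
*If $\int_0^1(\Omega(\rho)/\rho)^\theta\,\frac{d\rho}\rho<\infty$, then $A$ has maximal regularity on $X$.*

Let $Y^\alpha_s$ be the space with norm $\|B\|_\infty+\sup_{0<|h|\le1}|h|^{-\alpha}\|\delta_hB\|_{L^s}$. For $\alpha>0$ we have $Y^\alpha_\infty=C^\alpha$.

**Corollary 2.** *Assume (1.2), $r\ge1/\beta$ and $A\in L_t^\infty(Y^\alpha_s)$. Put $\omega(\tau)=\sup_{|\tau'|\le\tau}\|\delta_{\tau'}A\|_{L^r_t(Y^\alpha_s)}$. If*
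$$\int_0^1\Big(\frac{\omega(\tau)}{\tau^\beta}\Big)^\theta\frac{d\tau}\tau<\infty,$$
*then $A$ has maximal regularity on $X$.*

This follows from Theorem 2, because $\Omega(\rho)\lesssim\rho^\alpha\omega(\rho^2)$.

Taking $r=\infty$ and $s\in\{d/\alpha,\infty\}$ recovers both cases of [B], after extending $A$ constantly outside $[0,T]$. Corollary 2 improves that theorem in four ways:

* The spatial $\varepsilon$ disappears.
* The temporal $\varepsilon$ becomes a Dini condition, which is a square-Dini condition when $s>2$.
* The exponent $d/\alpha$ can be replaced by any $s\ge d$ with $s>p$.
* Spatial weights are allowed when $s=\infty$.

Taking $\alpha=0$, $s=\infty$ and $r$ slightly above $\max(2,q)$ recovers the whole-space case of [F], now for complex systems. Taking $(r,s)=(1/\beta,d/\alpha)$ gives an $\varepsilon$-free condition of Dier–Zacher type for $q<1/\beta$ and $p<d/\alpha$.

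The third result shows that the square-Dini condition is exactly the threshold. Here $C^0$ denotes the bounded uniformly continuous functions.

**Theorem 3 (sharp threshold).** *Let $\omega$ be a concave modulus of continuity, let $0\le\alpha<1$, and let $X$ be any space as above. Every elliptic $A\in C^\omega([0,T];C^\alpha(\mathbb R^d))$ has maximal regularity on $X$ if and only if*
$$\int_0^1\frac{\omega(\tau)^2}{\tau^{2-\alpha}}\,d\tau<\infty. \tag{1.3}$$
*If (1.3) fails, there are a real scalar coefficient $A=aI$ and a continuous compactly supported $f$ such that $\partial_tu\notin L^\kappa_{\rm loc}$ for every $\kappa>1$. The function $a-1$ can be taken arbitrarily small in $C_t^\omega(C_x^\alpha)$, and it belongs to $C_t^\omega(H_x^{\alpha,s})$ for all $1<s<\infty$.*

For example, a modulus equal to $\tau^\beta|\log\tau|^{-\nu}$ near zero suffices exactly when $\nu>1/2$. Both cases of Bechtel's theorem are false at $\varepsilon=0$.

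Our results concern the whole space and $\mathrm{VMO}_x$ coefficients. They do not subsume the $p=2$ results of [AE, AO, HO], which allow domains and merely measurable dependence on $x$.

**Sources of ideas.** The proof of Theorem 1 uses a paracontrolled ansatz in the sense of Gubinelli, Imkeller and Perkowski [GIP]. The gain of regularity relative to correctors is related to the caloric coordinates of Owhadi and Zhang [OZ]. Theorem 2 develops the commutator approach of [AE, DZ, B]. The counterexample uses lacunary modes with parabolic frequencies, as in [N], but builds an exact solution from a caloric coordinate.

## 2. Tools

Write $A:\nabla^2v=\sum_{i,j}A_{ij}\partial_i\partial_jv$, where the $A_{ij}$ are the $m\times m$ blocks of $A$. There are constants $\lambda_0\ge1$ and $C$ such that the following two statements hold on $\mathbb R^{1+d}$ for all $\lambda\ge\lambda_0$. The constants depend only on $d,m,\Lambda,p,q$, the $\mathrm{VMO}_x$ modulus and bounds for the weight characteristics.

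**(F1)** [CK, Theorems 3.2 and 3.3]. For $f,F\in X$, the equation $(\mathcal H+\lambda)u=f+\operatorname{div}F$ has a unique solution with $u,\nabla u\in X$, and
$$\lambda\|u\|_X+\lambda^{1/2}\|\nabla u\|_X\le C(\|f\|_X+\lambda^{1/2}\|F\|_X).$$
The same holds in $L^p$ with any parabolic $A_p$ weight.

**(F2)** [DK, Sections 5 and 8]. For $f\in X$, the equation $(\partial_t-A:\nabla^2+\lambda)v=f$ has a unique solution with $v,\nabla v,\nabla^2v,\partial_tv\in X$, and
$$\lambda\|v\|_X+\lambda^{1/2}\|\nabla v\|_X+\|\nabla^2v\|_X+\|\partial_tv\|_X\le C\|f\|_X.$$

Let $R=(\mathcal H+\lambda)^{-1}$ and $Z=\nabla R\operatorname{div}$. The method of continuity along the segment from $I$ to $A$ expresses the solution operators in (F1) and (F2) through those of the heat equation, by finitely many nested Neumann series. They are therefore causal, and they agree on intersections of the spaces above.

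Causality gives existence on $(0,T)$ with zero initial value. After a cut-off near $t=T$, it also gives uniqueness. Multiplication by $e^{\lambda t}$ shows that the shift $\lambda$ affects neither solvability nor maximal regularity on $(0,T)$.

Let $M_t,M_x$ be the maximal operators in $t$ and $x$, and put $M=M_tM_x$. Then $Mg$ dominates $|g|$, $M_tg$ and $M_xg$.

**(F3)** For $1<\kappa<\infty$, the operators $M_t$ and $M_x$ are bounded on $X(\ell^\kappa)$. So are $R\operatorname{div}$ and $Z$, for large $\lambda$.

**(F4)** Let $\Psi_k$ be convolution in $t$ with $4^k\Psi(4^k\cdot)$, where $\Psi$ is a Schwartz function of mean zero. Then
$$\|(\Psi_kg)_k\|_{X(\ell^2)}\lesssim\|g\|_X,\qquad \Big\|\sum_k\Psi_kg_k\Big\|_X\lesssim\|(g_k)_k\|_{X(\ell^2)}.$$

For $q=p$, the claims about $M_t,M_x,\Psi_k$ follow from Fubini's theorem and the weighted Fefferman–Stein and Littlewood–Paley inequalities [GR]. For $R\operatorname{div}$ and $Z$, start from (F1) in weighted $L^\kappa$, where the $\ell^\kappa$-valued extension is trivial, and extrapolate to $L^p(w\mu;\ell^\kappa)$. Extrapolation in $t$ then gives all $q$ in each case. We use extrapolation in the form [DK, Theorem 2.5], which needs only weights whose characteristic is below a fixed bound. Thus a single $\lambda$ suffices.

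Finally, let $S_k$ be convolution in $x$ with $2^{kd}\varphi(2^k\cdot)$, where $\varphi\in C_c^\infty(B(0,1))$ is even and has integral one. Then
$$|\nabla^lS_kg|\lesssim2^{kl}M_xg,\qquad |g-S_kg|\lesssim2^{-k}M_x\nabla g.$$

## 3. Proof of Theorem 1

Replace $A$ by $A(t/\lambda,x/\sqrt\lambda)$ and $\chi$ by $\sqrt\lambda\,\chi(t/\lambda,x/\sqrt\lambda)$, and rescale $T$ and the weights. Then (F1) and (F2) hold with $\lambda=1$ and unchanged constants, and
$$|\delta_hA|\le\eta|h|^\gamma,$$
where $\eta\le1$ is as small as we wish. Implicit constants in this section do not depend on $\eta$ or $T$. Put $\sigma=\gamma/2$ and $J=AP$, so that (1.1) reads
$$\partial_t\chi=\operatorname{div}J-\chi.$$

### 3.1 The corrector

**Lemma 3.1.** *Equation (1.1) has a unique solution with $\chi,\nabla\chi$ bounded, and $\|\chi\|_{L_t^\infty C_x^{1+\sigma}}\lesssim\eta$.*

*Proof.* Let $p_1=(d+2)/\sigma$. For $z_0=(t_0,x_0)$, put
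$$\|g\|_{z_0}=\big\|e^{-c\sqrt{1+|z-z_0|^2}}g(z)\big\|_{L^{p_1}(\mathbb R^{1+d})}.$$
Conjugation by the exponential changes $\mathcal H+1$ by lower-order terms with coefficients $O(c)$. For a small fixed $c>0$, (F1) therefore holds in these norms, uniformly in $z_0$. The norms are mutually equivalent and are finite on bounded functions. Hence $(\mathcal H+1)\chi=\operatorname{div}A$ has a unique solution in this class.

Since $\operatorname{div}A=\operatorname{div}(A-A(t,x_0))$, we get
$$\|\chi\|_{z_0}+\|\nabla\chi\|_{z_0}\lesssim\eta.$$
For $|h|\le1$, the equation $(\mathcal H+1)\delta_h\chi=\operatorname{div}\big((\delta_hA)P(t,x+h)\big)$ then gives
$$\|\delta_h\nabla\chi\|_{z_0}+\|\delta_hJ\|_{z_0}\lesssim\eta|h|^\gamma.$$

Let $\phi\in C_c^\infty(B(0,1))$ have mean zero, let $j\ge0$, and put $g=2^{jd}\phi(2^j\cdot)*_x\nabla\chi$. The last two estimates and $\partial_t\chi=\operatorname{div}J-\chi$ imply
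$$\|g\|_{z_0}+2^{-j}\|\nabla g\|_{z_0}+4^{-j}\|\partial_tg\|_{z_0}\lesssim\eta2^{-j\gamma}.$$
Apply Morrey's inequality in $\mathbb R^{1+d}$, rescaled to the parabolic cylinder of radius $2^{-j}$ about $z_0$. As $z_0$ is arbitrary,
$$\|g\|_\infty\lesssim\eta2^{-j\gamma+j(d+2)/p_1}=\eta2^{-j\sigma}.$$
The same argument at unit scale bounds $S_0\chi$ and $\nabla S_0\chi$ by $C\eta$. The Littlewood–Paley characterization of $C^{1+\sigma}$ finishes the proof. ∎

In particular, $|\nabla\chi|\le\frac12$ for small $\eta$, and $|\delta_hJ|\lesssim\eta|h|^\sigma$ for $|h|\le1$. Put $\chi_j^\flat=S_j\chi$ and $\chi_j^\sharp=\chi-S_j\chi$. Lemma 3.1 and the equation give, for $j\ge0$,
$$
\begin{gathered}
2^j|\chi_j^\sharp|+|\nabla\chi_j^\sharp|\lesssim\eta2^{-j\sigma},\qquad|\nabla\chi_j^\flat|\lesssim\eta,\\
|\nabla^2\chi_j^\flat|+|\partial_t\chi_j^\flat|+2^{-j}|\partial_t\nabla\chi_j^\flat|\lesssim\eta2^{j(1-\sigma)}.
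\end{gathered}\tag{3.1}
$$

### 3.2 A parametrization of all solutions

Write $\|\cdot\|$ for the norm of $X_T$. Let $T_j$ be convolution in $t$ with $4^j\varphi_0(4^j\cdot)$, where $\varphi_0\in C_c^\infty((0,1))$ has integral one. It is causal, and $\|g-T_jg\|\lesssim4^{-j}\|\partial_tg\|$. Put $U_j=S_jT_j$.

Define Banach spaces $\mathbb E$ and $\mathbb F$ by the norms
$$\|v\|_{\mathbb E}=\|v\|+\|\nabla v\|+\|\nabla^2v\|+\|\partial_tv\|,$$
$$\|V\|_{\mathbb F}=\|V\|+\|\nabla V\|+\sup_{j\ge0}2^j\|V-T_jV\|.$$
The identity $(1-T_j)\nabla v=(1-T_j)(1-S_j)\nabla v+\nabla S_j(1-T_j)v$ shows that $\|\nabla v\|_{\mathbb F}\lesssim\|v\|_{\mathbb E}$.

Let $\mathcal D$ consist of the restrictions to $t<T$ of functions in $C_c^\infty((0,\infty)\times\mathbb R^d)$. Spatial cut-off followed by $U_j$ shows that $\mathcal D$ is dense in $\mathbb E$.

For $\mathbb C^n$-valued $V\in\mathbb F$, set $V_0=U_0^2V$ and $V_j=(U_j+U_{j-1})(U_j-U_{j-1})V$ for $j\ge1$. Then $\sum_{j\le k}V_j=U_k^2V$ converges to $V$ in $X_T$, together with its gradient. Since $\|V-U_jV\|\lesssim2^{-j}\|V\|_{\mathbb F}$, we have
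$$\|\partial_t^i\nabla^lV_j\|\lesssim2^{j(2i+l-1)}\|V\|_{\mathbb F}. \tag{3.2}$$

We define $\chi\otimes\nabla V$ and $B:\nabla V$ as the bilinear expressions appearing in the product rules
$$\nabla(\chi V)=(\nabla\chi)V+\chi\otimes\nabla V,\qquad\operatorname{div}(BV)=(\operatorname{div}B)V+B:\nabla V.$$

**Lemma 3.2.** *The paraproduct $\Pi V=\sum_{j\ge0}\chi_j^\sharp V_j$ satisfies*
$$\nabla\Pi V=(\nabla\chi)V+KV,\qquad\partial_t\Pi V=\operatorname{div}(JV)-J:\nabla V+K'V, \tag{3.3}$$
*where $K,K'$ are linear and $\|\Pi V\|+\|KV\|_{\mathbb F}+\|K'V\|\lesssim\eta\|V\|_{\mathbb F}$. Moreover,*
$$|\nabla\Pi V|\lesssim\eta\sum_j2^{-j\sigma}\big(|V_j|+2^{-j}|\nabla V_j|\big). \tag{3.4}$$

*Proof.* Let $\|V\|_{\mathbb F}=1$. All estimates below use (3.1) and (3.2). The bound on $\Pi V$ and (3.4) are immediate. Termwise differentiation, together with $(\partial_t\chi)V_j=\operatorname{div}(JV_j)-J:\nabla V_j-\chi V_j$, gives (3.3) with
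$$KV=\sum_j\big(\chi_j^\sharp\otimes\nabla V_j-(\nabla\chi_j^\flat)V_j\big),$$
$$K'V=-\chi V+\sum_j\big(\chi_j^\sharp\partial_tV_j-(\partial_t\chi_j^\flat)V_j\big).$$
The $j$th terms of these series have norms $O(\eta2^{-j})$ and $O(\eta2^{-j\sigma})$, respectively. This bounds $\|KV\|$ and $\|K'V\|$.

The derivative $\partial_i$ of the $j$th term of $KV$ equals $-(\nabla\chi)\partial_iV_j$, up to an error of norm $O(\eta2^{-j\sigma})$. The main terms sum to $-(\nabla\chi)\partial_iV$. Hence $\|\nabla KV\|\lesssim\eta$.

For the time regularity, set
$$L_k=\sum_{j\le k}\big((\chi_j^\sharp-\chi_k^\sharp)\otimes\nabla V_j-(\nabla\chi_j^\flat)V_j\big).$$
The difference $KV-L_k$ consists of $\chi_k^\sharp\otimes\nabla U_k^2V$ and the terms of $KV$ with $j>k$. Thus $\|KV-L_k\|\lesssim\eta2^{-k}$. Since $\chi_j^\sharp-\chi_k^\sharp=\chi_k^\flat-\chi_j^\flat$, we also have
$$\|\partial_tL_k\|\lesssim\eta\sum_{j\le k}\big(2^{k(1-\sigma)}+2^j\big)\lesssim\eta2^k.$$
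Therefore $\|(1-T_k)KV\|\lesssim\|KV-L_k\|+4^{-k}\|\partial_tL_k\|\lesssim\eta2^{-k}$. ∎

For small $\eta$ and $v\in\mathbb E$, define
$$V=(1-K)^{-1}\nabla v\in\mathbb F,\qquad u=v+\Pi V. \tag{3.5}$$

**Lemma 3.3.** *We have $\nabla u=PV$. For small $\eta$, the map $v\mapsto(\mathcal H+1)u$ is an isomorphism from $\mathbb E$ onto $X_T$.*

*Proof.* By (3.3), $\nabla u=\nabla v+KV+(\nabla\chi)V=PV$. Thus $A\nabla u=JV$, and the term $\operatorname{div}(JV)$ cancels in $\mathcal Hu$:
$$
\begin{aligned}
(\mathcal H+1)u&=\partial_tv+v+\Pi V+K'V-J:\nabla V\\
&=(\partial_t-A:\nabla^2+1)v+\big[\Pi V+K'V-(A\nabla\chi):\nabla V-A:\nabla KV\big].
\end{aligned}
$$
The bracket has norm $O(\eta)\|v\|_{\mathbb E}$. Apply (F2) and a Neumann series. ∎

By uniqueness, every weak solution of $(\mathcal H+1)u=f\in X_T$ has the form (3.5), with $\|v\|_{\mathbb E}\approx\|f\|$. This proves the bound on $\nabla(P^{-1}\nabla u)$ in Theorem 1.

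We also need a bound in $L^\infty$. Define $p_0$ by $(d+2)/p_0=1+\sigma/2$, and let $\mathbb E_0,\mathbb F_0$ be the spaces built on unweighted $L^{p_0}$. Take $\eta$ so small that $K$ has norm at most $\frac12$ on $\mathbb F_0$ as well. Young's inequality gives
$$\|V_j\|_\infty+2^{-j}\|\nabla V_j\|_\infty\lesssim2^{j\sigma/2}\|V\|_{\mathbb F_0}.$$
Hence, by (3.4),
$$\|PV-\nabla v\|_\infty=\|\nabla\Pi V\|_\infty\lesssim\|v\|_{\mathbb E_0}\qquad(v\in\mathcal D). \tag{3.6}$$
In particular, $V$ is bounded when $v\in\mathcal D$.

### 3.3 The equivalence

For a measurable $m\times n$ matrix field $c$, let $[c]$ be the best constant in $\|c\nabla v\|\le[c]\|v\|_{\mathbb E}$ for $v\in\mathcal D$. By Fatou's lemma, this inequality extends to $\mathbb E$. On the finite interval $(0,T)$, the norms $\|v\|_{\mathbb E}$ and $\|(\partial_t-\Delta)v\|$ are equivalent. So the inequality in condition 2 says that $[b]<\infty$.

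**Lemma 3.4.** *If $[c]<\infty$, then $\|c\nabla\Pi V\|\lesssim\eta[c]\|V\|_{\mathbb F}$.*

*Proof.* Let $\|V\|_{\mathbb F}=1$, and let $g$ be a scalar component of $V_j$ or of $2^{-j}\nabla V_j$. Let $\xi\in\mathbb C^m$ be a unit vector, let $1\le l\le d$, and put $E=e^{i2^jx_l}$. Then
$$i2^jEg\,\xi\otimes e_l=\nabla(Eg\xi)-E\nabla(g\xi).$$
By (3.2), both $Eg\xi$ and $g\xi$ have $\mathbb E$-norm $O(2^j)$. Apply $c$ to this identity, and let $\xi$ and $e_l$ range over bases. We obtain $\||c|g\|\lesssim[c]$. Now sum using (3.4). ∎

We will use the following product rule, which follows by mollifying $V$. If $B,V$ are bounded and $\operatorname{div}B,\nabla V\in L^1_{\rm loc}$, then $\operatorname{div}(BV)=(\operatorname{div}B)V+B:\nabla V$.

Suppose that $\partial_t\chi\in L^1_{\rm loc}((0,T)\times\mathbb R^d)$ and $v\in\mathcal D$. The product rule applies to $JV$, and $(\partial_t\chi)V=b\nabla u$. So (3.3) yields
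$$\partial_tu=b\nabla v+b\nabla\Pi V+\big(\partial_tv+K'V+\chi V\big). \tag{3.7}$$
The term in parentheses has norm $O(\|v\|_{\mathbb E})$.

**Condition 2 implies condition 1.** By (3.7) and Lemmas 3.3 and 3.4, we have $\|\partial_tu\|\lesssim(1+[b])\|f\|$ for a dense set of $f$. The estimate extends to all $f$ by continuity.

**Condition 1 implies condition 2.** We first show that $\partial_t\chi$ is a function. Fix $z_0=(t_0,x_0)\in(0,T)\times\mathbb R^d$. For $1\le a\le n$, choose a test function $\phi^a$ with $\nabla\phi^a=e_a$ near the origin, and put
$$v^a=\rho\,\phi^a\big((t-t_0)/\rho^2,(x-x_0)/\rho\big).$$
For small $\rho$ we have $v^a\in\mathcal D$ and $\|v^a\|_{\mathbb E_0}\lesssim\rho^{\sigma/2}$.

Let $\mathbf V$ be the matrix whose columns are associated with the $v^a$ by (3.5). By (3.6), for $\rho$ small enough, $|P\mathbf V-I|\le\frac12$ near $z_0$. There $\mathbf V^{-1}$ is bounded and has a locally integrable spatial gradient. The columns of $J\mathbf V$ are the fluxes $A\nabla u^a$ of solutions with data in $X_T$. Maximal regularity therefore gives $\operatorname{div}(J\mathbf V)\in X_T$. The product rule, applied to $J=(J\mathbf V)\mathbf V^{-1}$, shows that $\operatorname{div}J$ is integrable near $z_0$. Hence so is $\partial_t\chi$.

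Now (3.7) is available. Multiply it by $\mathbf 1_{\{|b|\le N\}}$ and put $b_N=b\mathbf 1_{\{|b|\le N\}}$, so that $[b_N]<\infty$. Maximal regularity and Lemma 3.4 give
$$[b_N]\le C_1+C_2\eta[b_N].$$
Both constants are independent of $N$, and $C_2$ is independent of $\eta$, $T$ and the maximal regularity constant. Taking $C_2\eta\le\frac12$ and letting $N\to\infty$ gives $[b]\le2C_1$. This proves Theorem 1. ∎

**Proof of Corollary 1.** Note that $|b|\approx|\partial_t\chi|$. For necessity, test condition 2 with $v$ equal to a smooth cut-off adapted to $W$ times an affine function of $x$ that vanishes at the centre of $W$ and has gradient $e_a$. Then $\nabla v=e_a$ on $W$, and $\|(\partial_t-\Delta)v\|_p\lesssim\rho^{-1}|W|^{1/p}$.

For sufficiency, the parabolic Sobolev embedding for $p>d+2$ gives
$$\|\nabla v\|_{L^\infty(W)}\lesssim\rho|W|^{-1/p}\big\||\partial_tv|+|\nabla^2v|+|v|/t\big\|_{L^p(W)}.$$
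Multiply by $\|b\|_{L^p(W)}$ and sum the $p$th powers over a cover of $(0,T)\times\mathbb R^d$ with bounded overlap. Hardy's inequality $\|v/t\|_p\lesssim\|\partial_tv\|_p$ then gives condition 2. ∎

## 4. Proof of Theorem 2

Define $1/q_*=1/q-1/r$ and $1/p_*=1/p-1/s$. Let $X^t$, $X^x$ and $X^{tx}$ be obtained from $X$ by replacing $q$ by $q_*$, $p$ by $p_*$, or both. By (1.2), Section 2 applies to all these spaces, and we can choose $\theta_1,\theta_2\in(1,\infty)$ with
$$\theta_1\le r,\qquad\theta_2\le s,\qquad 1/\theta_1+1/\theta_2=1/\theta.$$
Fix $\lambda$ large enough for (F1)–(F3) in these spaces, with $\kappa\in\{2,\theta_1,\theta_2\}$.

Let $\|f\|_X=1$, $u=Rf$ and $v=(\partial_t-\Delta+\lambda)^{-1}f$. It suffices to prove $\|\partial_tu\|_X\lesssim1$. All sequences below are indexed by $k\ge2$.

If $L$ is the identity or one of the convolution operators below, applying $\mathcal H+\lambda$ to $Lu-Lv$ shows that
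$$Lu=Lv+R\operatorname{div}\big((A-I)L\nabla v+[L,A]\nabla u\big). \tag{4.1}$$

Let $D_k$ stand for any of $1-S_k$ and $2^{-k}\partial_iS_k$, $1\le i\le d$. Each has the form $D_kg=\int\phi_k(h)\delta_hg\,dh$ with $|\phi_k|\lesssim2^{kd}\mathbf 1_{\{|h|\le2^{-k}\}}$. In particular,
$$|D_kg|\lesssim\min\big(M_xg,\ 2^{-k}M_x\nabla g\big). \tag{4.2}$$

### Step 1: Sobolev estimates

We claim that there is a function $g_*$ with
$$\|\nabla u\|_{X^{tx}}\lesssim1,\qquad|D_k\nabla v|\lesssim2^{-k(1-2/r)}g_*,\qquad\|g_*\|_{X^t}\lesssim1. \tag{4.3}$$
By (4.1) with $L=1$, the first bound follows from $\|\nabla v\|_{X^{tx}}\lesssim1$.

If $r=\infty$, use (F2) and the spatial Sobolev embedding, which applies because $s\ge d$. Take $g_*=M_x\nabla^2v$.

If $r<\infty$, write $\nabla v(t)=\int_0^\infty e^{-\lambda\tau}\nabla e^{\tau\Delta}f(t-\tau)\,d\tau$. By (1.2),
$$e^{-\lambda\tau}\|\nabla e^{\tau\Delta}\|_{L^p(\mu)\to L^{p_*}(\mu)}\lesssim e^{-\lambda\tau}\tau^{-\frac12-\frac d{2s}}\lesssim\tau^{\frac1r-1}.$$
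The Hardy–Littlewood–Sobolev inequality in $t$ gives the bound in $X^{tx}$. Next, (4.2) gives
$$|D_k\nabla e^{\tau\Delta}F|\lesssim\tau^{-1/2}\min(1,2^{-k}\tau^{-1/2})M_xM_xF\le2^{-k(1-2/r)}\tau^{\frac1r-1}M_xM_xF.$$
So $g_*(t)=\int_0^\infty\tau^{1/r-1}M_xM_xf(t-\tau)\,d\tau$ has the required properties, again by Hardy–Littlewood–Sobolev.

### Step 2: Reduction to commutators

Choose an even $\psi\ge0$ in $C_c^\infty((-\frac14,\frac14))$ with integral one. Let $Q_k$ and $Q_k'$ be convolution in $t$ with $4^k\psi''(4^k\cdot)$ and $4^k\psi'(4^k\cdot)$. Then $4^kQ_k=Q_k'\partial_t$.

The Fourier transform of $\psi''$ has no zeros in $\frac14\le|\tau|\le4$. A Littlewood–Paley partition therefore gives
$$\partial_tu=\Psi_{\rm low}*_tu+\sum_k\Psi_k(4^kQ_k^2u),$$
with $\Psi_{\rm low}$ a Schwartz function and $\Psi_k$ as in (F4). Thus
$$\|\partial_tu\|_X\lesssim\|u\|_X+\|(4^kQ_k^2u)\|_{X(\ell^2)}. \tag{4.4}$$

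For $y=R\operatorname{div}G$, the identity $1=(1-S_k)^2+(2-S_k)S_k$ and the equation for $y$ give
$$4^kQ_ky=4^kQ_k(1-S_k)^2y+Q_k'(2-S_k)S_k\big(\operatorname{div}(A\nabla y+G)-\lambda y\big).$$
Consequently, with a sum over the $d+1$ choices of $D_k$,
$$4^k|Q_ky|\lesssim2^k\sum_DM\big(|D_k\nabla y|+|D_k(A\nabla y+G)|\big)+My. \tag{4.5}$$

By (4.1), $Q_ku=Q_kv+\tilde y_k+y_k$, where
$$\tilde y_k=R\operatorname{div}\big((A-I)Q_k\nabla v\big),\qquad y_k=R\operatorname{div}G_k,\qquad G_k=[Q_k,A]\nabla u.$$
We estimate the three contributions to (4.4).

First, $4^k|Q_k^2v|\lesssim M(Q_k'\partial_tv)$, which is bounded in $X(\ell^2)$ by (F2)–(F4).

Second, writing $Q_k\nabla v=(1-S_k)Q_k\nabla v+\nabla S_kQ_kv$ gives
$$2^k|Q_k\nabla v|\lesssim M(Q_k\nabla^2v)+M(Q_k'\partial_tv).$$
Hence $(2^kQ_k\nabla v)$ is bounded in $X(\ell^2)$. By (4.5), (4.2) and (F3), so is $(4^kQ_k\tilde y_k)$.

Third, (F4) bounds $G_k=Q_k(A\nabla u)-AQ_k\nabla u$ in $X(\ell^2)$, so $(My_k)$ is bounded there too. Put $E_k=[D_k,A]\nabla y_k+D_kG_k$. Applying $D_k$ to the equation for $y_k$ shows that
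$$D_k\nabla y_k=ZE_k,\qquad D_k(A\nabla y_k+G_k)=AZE_k+E_k.$$
By (4.5), (F3) and $\ell^\theta\subset\ell^2$, it remains to prove
$$\|(2^kE_k)\|_{X(\ell^\theta)}\lesssim1. \tag{4.6}$$
Expanding the definitions gives
$$E_k=[D_k,[Q_k,A]]\nabla u+[D_k,A]ZG_k+[Q_k,A]D_k\nabla u. \tag{4.7}$$

### Step 3: Pointwise commutator bounds

Let $\rho_k=2^{1-k}$. Let $a_k^t$, $a_k^x$ and $a_k^{tx}$ be the averages of $|\delta_\tau A|$, $|\delta_hA|$ and $|\delta_\tau\delta_hA|$ over $|\tau|\le\rho_k^2$ and $|h|\le\rho_k$. These are functions of $(t,x)$. Minkowski's inequality gives
$$\|a_k^t\|_{L^rL^\infty}\le\omega_t(\rho_k),\qquad\|a_k^x\|_{L^\infty L^s}\le\omega_x(\rho_k),\qquad\|a_k^{tx}\|_{L^rL^s}\le\omega_{tx}(\rho_k).$$

Let $|\tau|\le4^{-k}$ and $|h|\le2^{-k}$. Insert an intermediate time $t'$ and average over $|t'-t|\le4^{-k}$. This yields the Hajłasz-type inequality
$$|\delta_\tau A(t,x)|\lesssim a_k^t(t,x)+a_k^t(t+\tau,x).$$
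The same argument applies in $x$. Splitting the mixed increment at an intermediate point $(t',x')$ likewise bounds $|\delta_\tau\delta_hA(t,x)|$ by a constant times the sum of $a_k^{tx}$ over the four corners $\{t,t+\tau\}\times\{x,x+h\}$.

The commutators $[Q_k,A]F$, $[D_k,A]F$ and $[D_k,[Q_k,A]]F$ are averages, with bounded densities, of
$$(\delta_\tau A)F(t+\tau,x),\qquad(\delta_hA)F(t,x+h),\qquad(\delta_\tau\delta_hA)F(t+\tau,x+h).$$
Therefore
$$
\begin{gathered}
|[Q_k,A]F|\lesssim M(a_k^tMF),\qquad|[D_k,A]F|\lesssim M(a_k^xMF),\\
|[D_k,[Q_k,A]]F|\lesssim M(a_k^{tx}MF).
\end{gathered}\tag{4.8}
$$

### Step 4: Summation

If some $\omega_t(\rho_k)$ vanishes, then $A$ is independent of time and all $E_k$ vanish. Otherwise put
$$c_k=2^k\omega_t(\rho_k)\big(\omega_x(\rho_k)+\rho_k^{1-2/r}\big),\qquad\xi_k=\frac{c_k^{\theta/\theta_1}}{\omega_t(\rho_k)},\qquad\zeta_k=\frac{c_k^{\theta/\theta_2}}{\omega_x(\rho_k)+\rho_k^{1-2/r}}.$$
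Then $\xi_k\zeta_k=2^k$. Since $\Omega$ is nondecreasing, the hypothesis shows that $(c_k)$ and $(2^k\omega_{tx}(\rho_k))$ belong to $\ell^\theta$. As $\theta\le\theta_1\le r$ and $\theta\le\theta_2\le s$, Minkowski's inequality gives
$$
\begin{gathered}
\|(2^ka_k^{tx})\|_{L^rL^s(\ell^\theta)}\lesssim1,\qquad\|(\xi_ka_k^t)\|_{L^rL^\infty(\ell^{\theta_1})}\lesssim1,\\
\|(\zeta_ka_k^x)\|_{L^\infty L^s(\ell^{\theta_2})}\lesssim1,\qquad\|(\zeta_k2^{-k(1-2/r)})\|_{\ell^{\theta_2}}\lesssim1.
\end{gathered}\tag{4.9}
$$

We estimate the terms of (4.7) using (4.3), (4.8), (4.9), Hölder's inequality and (F3). For the first term,
$$\|(2^k[D_k,[Q_k,A]]\nabla u)\|_{X(\ell^\theta)}\lesssim\|\nabla u\|_{X^{tx}}\lesssim1.$$
For the second term,
$$
\begin{aligned}
\|(2^k[D_k,A]ZG_k)\|_{X(\ell^\theta)}&\lesssim\|(\xi_kZG_k)\|_{X^x(\ell^{\theta_1})}\\
&\lesssim\|(\xi_kG_k)\|_{X^x(\ell^{\theta_1})}\lesssim\|\nabla u\|_{X^{tx}}\lesssim1.
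\end{aligned}
$$
For the third term we also use (4.1) with $L=D_k$:
$$
\begin{aligned}
\|(2^k[Q_k,A]D_k\nabla u)\|_{X(\ell^\theta)}&\lesssim\|(\zeta_kD_k\nabla u)\|_{X^t(\ell^{\theta_2})}\\
&\lesssim\|(\zeta_kD_k\nabla v)\|_{X^t(\ell^{\theta_2})}+\|(\zeta_k[D_k,A]\nabla u)\|_{X^t(\ell^{\theta_2})}\\
&\lesssim\|g_*\|_{X^t}+\|\nabla u\|_{X^{tx}}\lesssim1.
\end{aligned}
$$
This proves (4.6), and hence Theorem 2. ∎

## 5. Proof of Theorem 3

If (1.3) holds, extend $A$ constantly outside $[0,T]$. It is uniformly continuous, hence in $\mathrm{VMO}_x$. Corollary 2 applies with $r=s=\infty$ and $\theta=2$.

Now suppose that (1.3) fails. It suffices to treat $m=1$, since a scalar solution can be multiplied by a fixed vector. Put
$$\omega_k=\omega(4^{-k}),\qquad c_k=4^{k\beta}\omega_k,$$
so that $\sum_kc_k^2=\infty$. The sequence $\omega_k$ decreases to zero. By concavity, $4^k\omega_k$ is nondecreasing. It is unbounded, because otherwise $(c_k)\in\ell^2$.

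### Step 1: A sparse set of frequencies

We use a selection of Oskolkov type. Let $k_0=0$, and let $k_{i+1}$ be the least $k>k_i$ such that
$$\omega_k\le\tfrac12\omega_{k_i}\quad\text{and}\quad4^k\omega_k\ge2\cdot4^{k_i}\omega_{k_i}.$$
Put $\mathcal K=\{k_i:i\ge0\}$. Summing two geometric series gives
$$\sum_{k\in\mathcal K}\omega_k\min(1,4^k\tau)\le4\omega(\tau)\qquad(\tau>0). \tag{5.1}$$

One of the two defining inequalities fails at $k_{i+1}-1$. Let $k_i\le k<k_{i+1}$.

* If the first fails, then $\omega_k\le\omega_{k_i}\le8\omega_{k_{i+1}}$. Hence $c_k\le8\cdot4^{-\beta(k_{i+1}-k)}c_{k_{i+1}}$.
* If the second fails, then $4^k\omega_k\le2\cdot4^{k_i}\omega_{k_i}$. Hence $c_k\le2\cdot4^{-(1-\beta)(k-k_i)}c_{k_i}$.

It follows that $\sum_kc_k^2\lesssim\sum_{k\in\mathcal K}c_k^2$, and so
$$\sum_{k\in\mathcal K}c_k^2=\infty. \tag{5.2}$$

### Step 2: The coefficient

For small $\eta>0$, define the following functions of $(t,x_1)$, with sums over $k\in\mathcal K$:
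$$
\begin{aligned}
\Phi&=x_1+\eta\sum4^{-k}c_k\cos(4^kt)\sin(2^kx_1),\\
P&=1+\eta\sum2^{-k}c_k\cos(4^kt)\cos(2^kx_1),\\
J&=1+\eta\sum2^{-k}c_k\sin(4^kt)\cos(2^kx_1).
\end{aligned}
$$
The series converge uniformly, since $2^{-k}c_k=2^{-k\alpha}\omega_k$. In the sense of distributions,
$$\partial_1\Phi=P,\qquad\partial_t\Phi=\partial_1J=-\eta\sum c_k\sin(4^kt)\sin(2^kx_1). \tag{5.3}$$

Let $\mathcal A$ be the Banach algebra of $2\pi$-periodic functions with norm $\sum_{l\in\mathbb Z}(1+|l|)^\alpha|\hat g(l)|$. By (5.1), $P-1$ and $J-1$ have norm $O(\eta)$ in the Banach algebra $C^\omega(\mathbb R;\mathcal A)$. For small $\eta$, the same is therefore true of $J/P-1$.

Choose $\zeta\in C_c^\infty((0,T)\times\mathbb R^d)$ with $\zeta(t,y)=y_1$ on a nonempty open set. Put
$$u(t,x)=\zeta\big(t,\Phi(t,x_1),x_2,\dots,x_d\big).$$
Then $u$ and $\nabla u$ are continuous and compactly supported, and $u=\Phi$ on a nonempty open set. Choose $\vartheta\in C_c^\infty(\mathbb R^d;[0,1])$ equal to one near the spatial support of $u$ for all small $\eta$, and set
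$$a=1+\vartheta(x)(J/P-1).$$
The function $\vartheta e^{ilx_1}$ has norm $O((1+|l|)^\alpha)$ in $C^\alpha$ and in every $H^{\alpha,s}$. Hence $a$ has the regularity and smallness claimed in the theorem.

In the expression $\partial_tu-\operatorname{div}(a\nabla u)$, the terms $\zeta_1\partial_t\Phi$ and $\zeta_1\partial_1J$ cancel by (5.3). What remains is
$$f=\zeta_t-JP\,\zeta_{11}-a\sum_{i\ge2}\zeta_{ii},$$
where the derivatives of $\zeta$ are evaluated at $(t,\Phi,x_2,\dots,x_d)$. To justify this computation, perform it for the smooth partial sums and use the uniform convergence of $u$, $a\nabla u$ and $f$. Thus $u$ solves (P), and $f$ is continuous and compactly supported.

### Step 3: The time derivative

Suppose that $\partial_tu\in L^\kappa_{\rm loc}$ for some $\kappa>1$. Then $\partial_t\Phi$ belongs to $L^\kappa$ on an open rectangle in the variables $(t,x_1)$. Let $\phi$ be a test function on that rectangle with integral one. By (5.3), the bound $c_k\lesssim2^k$ and the rapid decay of $\hat\phi$,
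$$\big\langle\partial_t\Phi,\ \phi\,e^{-i(4^kt+2^kx_1)}\big\rangle=\tfrac\eta4c_k+O(2^{-k})\qquad(k\in\mathcal K). \tag{5.4}$$

The inequality for lacunary series [Z, Chapter V, §8], applied in $x_1$ for each fixed $t$, gives
$$\Big\|\phi\sum_kz_ke^{-i(4^kt+2^kx_1)}\Big\|_{L^{\kappa'}}\lesssim\|(z_k)\|_{\ell^2}.$$
By duality, the left side of (5.4) is square summable in $k$. This contradicts (5.2).

Finally, openness of the Muckenhoupt classes gives $X\subset L^\kappa_{\rm loc}$ for some $\kappa>1$. Hence $aI$ fails to have maximal regularity on every space $X$. ∎
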